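\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hk}{\mathbb{A}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Ai}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Beurling estimate in plane elasticity]{The Beurling estimate for cracks in plane anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a connected traction-free crack in a homogeneous elastic body in two dimensions and ask whether the energy in a disc of radius $r$ around a point of the crack is $O(r)$. This is the behaviour at the tip of a smooth crack in any material, and for the Laplace equation it holds for every connected crack by Beurling's estimate. We show that it holds for all connected cracks if and only if the Lekhnitskii polynomial of the material has double roots, as it does in the isotropic case. For every other material, however close to isotropic, we construct a rectifiable arc, smooth except at its tip, for which the stress is more singular than $r^{-1/2}$ by a power of $r$. Such a crack has an infinite energy release rate.
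\end{abstract}

\maketitle

\section{Introduction}

Linear fracture mechanics rests on the fact that the stress at a crack tip grows like $r^{-1/2}$. The elastic energy in a disc of radius $r$ is then of order $r$, which is the order of the surface energy needed to extend the crack by that length. For smooth cracks the exponent $\frac12$ does not depend on the material, and it is even shared by general elliptic systems, see \cite{CD,Lek}.

In variational models of fracture the crack is not known to be smooth, and one has to work with arbitrary compact connected sets. For antiplane shear the straight crack remains the worst case. This is Beurling's estimate \cite{Beu} for the conjugate harmonic function. It is also expressed by Bonnet's monotonicity formula \cite{Bon}, and it underlies the definition of stress intensity factors for non-smooth cracks in \cite{CL}. In plane elasticity, the lack of such a formula is a recognized obstacle, see \cite{BCL,BIL}. For isotropic materials the bound $O(r)$ is obtained in \cite{BCL} at points where the crack has density $\frac12$. There the problem reduces to the biharmonic equation, for which sharp estimates in non-smooth domains go back to Kondrat'ev, Kop\'a\v cek, Lekveishvili and Oleinik \cite{KKLO}. For anisotropic materials, to our knowledge, neither a proof nor a counterexample was available.

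In this paper we decide the question for every elasticity tensor. The answer depends only on the two roots $\mu_1,\mu_2$ of the Lekhnitskii polynomial in the upper half-plane. If $\mu_1=\mu_2$, a linear change of variables leads to the biharmonic equation and the estimate holds. This part is essentially the result of \cite{KKLO}, and we include a short proof in Section~\ref{S:double}. The new result is that the estimate fails whenever $\mu_1\ne\mu_2$, see Theorem~\ref{T:main} and, for the energy release rate, Corollary~\ref{C:release}. For an orthotropic material with compliances $s_{ij}$, this means that it fails unless $2s_{12}+s_{66}=2\sqrt{s_{11}s_{22}}$.

The counterexample is built from two small modifications of a straight crack, a bend and a notch. Each acts on the pair of stress intensity factors by a $2\times2$ matrix. Such matrices are familiar from the study of kinked cracks \cite{Leb}, and our first order formula for the bend is a form of the formulas of Cotterell and Rice \cite{CR} and Gao and Chiu \cite{GC}. A slow bend can be undone, and a notch only damps one of the two modes. We show in Section~\ref{S:transfer} that notches placed at two suitable orientations nevertheless amplify the intensity factors, in the way that switching between stable linear systems can be unstable. In Section~\ref{S:main} we repeat this amplification on a geometric sequence of scales. The construction does not give an explicit value for the loss in the exponent.

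\section{The cracked body and its stress function}\label{S:setting}

Let $B_r\subset\R^2$ be the open disc of radius $r$ centred at $0$. A \emph{crack} is a compact connected set $K\subset\overline{B_1}$ that contains $0$ and meets $\partial B_1$. The body is $\Omega=B_1\setminus K$. Its complement is connected, so its components are simply connected. The elasticity tensor $\Hk$ is a symmetric positive definite map on real symmetric $2\times2$ matrices.

The load is a prescribed strain $f\in L^2(B_1)$ that vanishes on $B_{1/2}$. With $e(u)=\frac12(\nabla u+\nabla u^\top)$, the displacement realizes
\begin{equation}\label{E:min}
 \En(K)=\min\ \tfrac12\int_\Omega \Hk(e(u)-f):(e(u)-f)\,dx
\end{equation}
among all $u\in H^1_{\rm loc}(\Omega)^2$ with $e(u)\in L^2(\Omega)$. Thus the crack is traction-free. The stress $\sigma=\Hk(e(u)-f)$ is extended by zero on $K$.

We use the classical duality that turns this Neumann problem for $\Hk$ into a Dirichlet problem for $\Hk^{-1}$. Set
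$$
 \Ai w=\begin{pmatrix}\partial_2^2w&-\partial_1\partial_2w\\-\partial_1\partial_2w&\partial_1^2w\end{pmatrix},
 \qquad P(\partial)=\Ai^*\Hk^{-1}\Ai\,.
$$

\begin{lemma}\label{L:Airy}
The minimum in \eqref{E:min} is attained, and $\|\sigma\|_{L^2}\le C\|f\|_{L^2}$. A displacement is a minimizer if and only if $\sigma=\Ai w$ with $w\in H^2_0(\Omega)$. In this case $Pw=0$ in $B_{1/2}\setminus K$.
\end{lemma}

\begin{proof}
The space $\Ai H^2_0(\Omega)$ is closed in $L^2$. Its orthogonal complement consists of the symmetric fields $e$ with $\Ai^*e=0$ in $\Omega$. By Saint-Venant's compatibility theorem on each simply connected component, these are exactly the admissible strains $e(u)$. So \eqref{E:min} is a projection on a closed subspace, and its Euler equation is $\sigma\in\Ai H^2_0(\Omega)$. Finally $Pw=\Ai^*(e(u)-f)=-\Ai^*f$.
\end{proof}

Let $K\subset\R^2$ be closed and $U$ open. We say that a real function $w$ is \emph{clamped on $K$ in $U$} if $\eta w\in H^2_0(\R^2\setminus K)$ for all $\eta\in C^\infty_0(U)$. It is a \emph{solution for $K$ in $U$} if, in addition, $Pw=0$ in $U\setminus K$. We write
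$$
 E(w,r)=\int_{B_r}|\nabla^2w|^2dx=\int_{B_r}|\Ai w|^2dx\,.
$$
All our sets $K$ meet every circle centred at $0$ in the region considered. Poincar\'e's inequality on these circles gives, for clamped $w$ and any disc or annulus $A$ centred at $0$,
\begin{equation}\label{E:Poincare}
 \int_A\frac{w^2}{|x|^4}\le C\int_A\frac{|\nabla w|^2}{|x|^2}\,,\qquad
 \int_A\frac{|\nabla w|^2}{|x|^2}\le C\int_A|\nabla^2w|^2\,.
\end{equation}
For a solution in $B_{2r}$, testing the equation with $\eta^4w$ for a cut-off function $\eta$ and using \eqref{E:Poincare}, we get Caccioppoli's inequality
\begin{equation}\label{E:Cacc}
 E(w,r)\le Cr^{-2}\int_{B_{2r}\setminus B_r}|\nabla w|^2\,.
\end{equation}
The constants do not depend on $K$.

The \emph{Lekhnitskii polynomial} $P(1,\mu)$ is a real quartic without real zeros. Let $\mu_1,\mu_2$ be its roots in the upper half-plane, and $\mu_3=\bar\mu_1$, $\mu_4=\bar\mu_2$. A change of variables in $SL_2(\R)$ acts on the roots by a M\"obius transformation, and every isometry of the upper half-plane that preserves orientation occurs. Hence, after such a change and multiplication by a positive constant,
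\begin{equation}\label{E:normal}
 P=\prod_{j=1}^4(\partial_2-\mu_j\partial_1),\qquad \mu_1=i\kappa,\quad \mu_2=i/\kappa,\quad \kappa\ge1\,.
\end{equation}
The order of decay of $E(w,r)$ as $r\to0$ is not affected. We have $\kappa=1$ if and only if $\mu_1=\mu_2$.

\section{The case of a double root}\label{S:double}

Here $P=\Delta^2$, and the estimate follows from a weighted positivity property.

\begin{lemma}\label{L:weight}
Let $w\in C^\infty_0(\R^2\setminus\{0\})$ vanish near some point of every circle centred at $0$. Then, with an absolute constant $c>0$, for all $\rho>0$
$$
 \int\Delta w\,\Delta\Big(\frac{w}{|x|+\rho}\Big)dx\ge\frac c\rho\,E(w,\rho)\,.
$$
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. In polar coordinates put $r=e^t$, $w=r^{3/2}v$, $\chi=r/(1+r)$, $N=-\partial_\varphi^2$ and $G=(N-\frac14)(N-\frac94)$. The integral equals
$$
 \int_\R\chi\,\big\langle v''''+2v'''-(2N+\tfrac12)v''-(2N+\tfrac32)v'+Gv,\ v\big\rangle\,dt\,,
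$$
where primes denote $\partial_t$ and the scalar product is that of $L^2(0,2\pi)$. Integration by parts turns it into the integral over $\R$ of
\begin{multline*}
 \chi\big(\|v''\|^2+2\|\partial_\varphi v'\|^2+\tfrac12\|v'\|^2+\langle Gv,v\rangle\big)+(3\chi'-2\chi'')\|v'\|^2\\
 +(\chi'-\chi'')\langle(N-\tfrac14)v,v\rangle+\big(\chi'-\tfrac12\chi''-\chi'''+\tfrac12\chi''''\big)\|v\|^2\,.
\end{multline*}
From $\chi'=\chi(1-\chi)$ we find that $\chi''\le\chi'$ and that the last coefficient is $12\chi^3(1-\chi)^2$.

For fixed $t$, cut the circle at a point near which $v$ vanishes and continue $v$ antiperiodically. This does not change the quadratic expressions, and the frequencies now lie in $\frac12+\Z$. Hence $\langle(N-\frac14)v,v\rangle\ge0$, $\langle Gv,v\rangle\ge0$ and $\|\partial_\varphi^2v\|^2\le C(\langle Gv,v\rangle+\|v\|^2)$. So all terms are non-negative. Since
$$
 \int_{-\infty}^0e^t\|v\|^2dt\le C\int_{-\infty}^0e^t\|v'\|^2dt+C\int_{-1}^0\|v\|^2dt\,,
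$$
they control all derivatives of $v$ of order at most $2$ in $L^2(e^t\,dt\,d\varphi)$ on $t<0$, and therefore $E(w,1)$.
\end{proof}

\begin{theorem}\label{T:double}
Let $\mu_1=\mu_2$. There is a constant $C$, depending only on $\Hk$, such that for every crack and every load
$$
 \int_{B_r}|\sigma|^2dx\le C\,r\,\|f\|^2_{L^2}\qquad(0<r\le1)\,.
$$
\end{theorem}

\begin{proof}
After the change of variables and a dilation depending only on $\Hk$, the function $w$ of Lemma~\ref{L:Airy} is a solution in $B_1$ with $P=\Delta^2$ and $E(w,1)\le C\|f\|^2$. Let $\eta\in C^\infty_0(B_1)$ be equal to $1$ on $B_{1/2}$, and let $m=1/(|x|+r)$ with $r\le\frac12$. By density and \eqref{E:Poincare}, Lemma~\ref{L:weight} applies to $\eta w$. The equation gives $\int\Delta w\,\Delta(m\eta^2w)=0$. The difference between this integral and $\int\Delta(\eta w)\Delta(m\eta w)$ involves only the support of $\nabla\eta$, so it is bounded by $CE(w,1)$ uniformly in $r$. Hence $E(w,r)\le Cr\|f\|^2$. For the remaining radii we use $\|\sigma\|\le C\|f\|$.
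\end{proof}

\section{Analysis of the intensity factors for distinct roots}\label{S:transfer}

From now on $P$ is given by \eqref{E:normal} with $\kappa>1$.

\subsection{The straight crack}

For $\theta\in\R$ let $R_\theta$ be the closed ray of angle $\theta$. On its complement we use polar coordinates with $\theta<\varphi<\theta+2\pi$. Put
$$
 z_j=x_1+\mu_jx_2=r\zeta_j(\varphi),\qquad \zeta_j(\varphi)=\cos\varphi+\mu_j\sin\varphi,\qquad p_j=\zeta_j'/\zeta_j\,.
$$
Powers of $\zeta_j$ are defined by continuity from $\zeta_j(0)=1$. Unless an argument is written, $\zeta_j$ and $p_j$ are evaluated at $\theta$. We have $\zeta_j''=-\zeta_j$, $\zeta_1'=i\kappa\zeta_2$ and $\zeta_2'=i\zeta_1/\kappa$, and we find
\begin{equation}\label{E:p}
 p_j'=-1-p_j^2,\qquad p_1p_2=-1,\qquad p_j-p_l=\frac{\mu_j-\mu_l}{\zeta_j\zeta_l}\,.
\end{equation}
The value of the polynomial $P$ at the unit normal $n$ of $R_\theta$ is
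$$
 Q(\theta)=\zeta_1\zeta_2\zeta_3\zeta_4=1+k\sin^22\theta,\qquad k=\tfrac14(\kappa-\kappa^{-1})^2>0\,.
$$
We also need
$$
 g=\frac{Q'}{4Q}=\tfrac12\Re(p_1+p_2),\qquad b=\Im(p_1+p_2)>0\,.
$$

The real functions $W=\sum_{j=1}^4c_jz_j^{3/2}$ satisfy $PW=0$ and change sign after a full turn. With $\gamma_j=c_j\zeta_j^{3/2}$ we associate with $W$ the two numbers
\begin{equation}\label{E:a}
 a_1=\Im(\gamma_1+\gamma_2),\qquad a_2=\Im(\gamma_1p_1+\gamma_2p_2)\,.
\end{equation}
The function $W$ is clamped on $R_\theta$ if and only if the real parts of these two sums vanish. Since $p_1\ne p_2$, for each $a\in\R^2$ there is exactly one clamped $W$ satisfying \eqref{E:a}. We call it $W_{\theta,a}$. Up to normalization, $a_1$ and $a_2$ are the intensity factors of modes I and II.

To extract them from a solution we use dual singular functions, as in \cite{Bue,MP}. Let $\Pi(p)=\prod_j(p-p_j)$ and, for $\alpha\in\R^2$,
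$$
 \Psi_{\theta,\alpha}=\sum_{j=1}^4\frac{\alpha_1+\alpha_2p_j}{\Pi'(p_j)}\,\zeta_j^{-1/2}z_j^{1/2}\,.
$$
The sum $\sum_jp_j^m/\Pi'(p_j)$ is $0$ for $m=0,1,2$ and $1$ for $m=3$. Thus the real function $\Psi_{\theta,\alpha}$ vanishes with its gradient on both faces of $R_\theta\setminus\{0\}$. Using $p_j^2=(p_1+p_2)p_j+1$ for $j=1,2$, we obtain on the face $\varphi=\theta$
\begin{equation}\label{E:nn}
 \partial_n^2W_{\theta,a}=-\tfrac32\,b\,a_2\,r^{-1/2},\qquad \partial_n^2\Psi_{\theta,\alpha}=-\tfrac14\,\alpha_2\,r^{-3/2}\,.
\end{equation}
On the other face both signs are reversed.

Let $\chi$ be a radial function that passes from $1$ to $0$ within an annulus $A$ as $r$ increases, and put
$$
 [w,\psi]=\int_{A\setminus R_\theta}\psi\,P(\chi w)\,dx\,.
$$
For $w=z_j^{3/2}$ and $\psi=z_l^{1/2}$ we keep the factor $\partial_2-\mu_j\partial_1$ on $\chi w$ and move the other three to $\psi$. The contributions of the two faces cancel. Since $\int z_j^{-1}(\partial_2-\mu_j\partial_1)\chi\,dx=2\pi i\operatorname{sgn}\Im\mu_j$, the result is
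$$
 [z_j^{3/2},z_l^{1/2}]=-\tfrac{3\pi i}4\,\delta_{jl}\operatorname{sgn}(\Im\mu_j)\prod_{m\ne j}(\mu_j-\mu_m)\,.
$$
By \eqref{E:p} the last product is $Q\zeta_j^2\Pi'(p_j)$. Hence for every $W$ as above, clamped or not, and with $a$ given by \eqref{E:a},
\begin{equation}\label{E:pair}
 [W,\Psi_{\theta,\alpha}]=\tfrac{3\pi}2\,Q\,(\alpha_1a_1+\alpha_2a_2)\,.
\end{equation}

Now let $w$ be any solution for $R_\theta$ in an annulus. It is smooth up to both faces. We define its \emph{intensity} $a\in\R^2$ by \eqref{E:pair} with $w$ in place of $W$. By Green's formula it does not depend on $\chi$. One integration by parts shows that it is a bounded linear function of $w$ in the norm of $H^2(A)$. It is invariant under the scaling $w\mapsto\rho^{-3/2}w(\rho\,\cdot)$.

\begin{lemma}\label{L:asymp}
Let $w$ be a solution for $R_\theta$ in $|x|>2$ with intensity $0$, and suppose that $\int_{3<|x|<r}|\nabla^2w|^2=O(r^{3/2})$. Then $\int_{|x|>3}|\nabla^2w|^2<\infty$.
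\end{lemma}

\begin{proof}
We use Kondrat'ev's expansion theorem \cite{Kon}, see also \cite[Chapter 6]{KMR}. In our situation it states the following. Suppose that there is no non-zero clamped homogeneous solution $r^\lambda\phi(\varphi)$ with $\Re\lambda=1$. Then $w$ is the sum of a function of finite energy near infinity and finitely many clamped solutions $r^\lambda\sum_m\phi_m(\varphi)\log^mr$ with $1<\Re\lambda\le\frac74$. Logarithms are absent if $\lambda$ is a semisimple eigenvalue of the angular problem.

For $\lambda\notin\{0,1,2\}$ the four functions $z_j^\lambda$ are a basis of the homogeneous solutions of degree $\lambda$. Let $X$ and $Y$ be the sums of $c_j\zeta_j^\lambda(1,p_j)$ over $j=1,2$ and over $j=3,4$. They determine the $c_j$, and the boundary conditions read
$$
 X+Y=0,\qquad e^{2\pi i\lambda}X+e^{-2\pi i\lambda}Y=0\,.
$$
The determinant is a non-zero multiple of $\sin^22\pi\lambda$. At $\lambda=\frac32$ it has a double zero and the kernel has dimension two, so this eigenvalue is semisimple.

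A clamped solution of degree $1$ has the same energy in all dyadic annuli. Caccioppoli's argument, with a cut-off at both ends, bounds its energy in an annulus of any length by a constant, so it vanishes. Therefore $w=W_{\theta,a}+w'$, where $w'$ has finite energy near infinity. By scaling and \eqref{E:Poincare}, $w'$ has intensity $0$. Hence $a=0$.
\end{proof}

\subsection{Bends and notches}

Fix smooth functions $\chi_0$ and $h$ on $[0,\infty)$ such that $\chi_0=1$ on $[0,1]$, $\chi_0=0$ on $[2,\infty)$, $h>0$ on $(1,2)$ and $h=0$ elsewhere. For small $\varepsilon$ we consider the closed set $J$ whose complement is
$$
 \Omega_\varepsilon=\{\,r>0,\ \ \theta+\varepsilon h_0(r)<\varphi<\theta+2\pi+\varepsilon h_1(r)\,\}\,.
$$
A \emph{bend} is the case $h_0=h_1=\chi_0$, with $\varepsilon$ of either sign. A \emph{notch} is the case $h_0=h$, $h_1=0$, $\varepsilon>0$. Then $J$ is a ray with a thin lens attached to one face. In both cases we call $J$ a \emph{junction}. It coincides with $R_\theta$ outside $B_2$ and with $R_{\theta'}$ in $B_1$, where $\theta'=\theta+\varepsilon h_0(0)$. A solution for $J$ in $\R^2$ has an outer intensity, measured in $|x|>2$, and an inner intensity, measured in $0<|x|<1$.

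\begin{lemma}\label{L:junction}
For each $a\in\R^2$ there is exactly one solution for $J$ in $\R^2$ with outer intensity $a$ and $E(w,r)=O(r^{3/2})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\omega$ be a smooth radial function equal to $0$ on $B_2$ and to $1$ outside $B_3$. Take $w=\omega W_{\theta,a}+v$, where $v$ solves $Pv=-P(\omega W_{\theta,a})$ in the completion of $C^\infty_0(\Omega_\varepsilon)$ for the norm $\|\nabla^2v\|_{L^2}$. This is possible by \eqref{E:Poincare} and the Lax--Milgram lemma, and $v$ has outer intensity $0$. The difference of two solutions has finite energy by Lemma~\ref{L:asymp}. It vanishes by \eqref{E:Cacc} and \eqref{E:Poincare} with $r\to\infty$.
\end{proof}

We write the inner intensity of this solution as $T_Ja$ and call $T_J$ the \emph{transfer matrix}.

\begin{proposition}\label{P:first}
Uniformly for $\theta$ in bounded sets, the transfer matrix of a bend is
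\begin{equation}\label{E:bend}
 T_J=\Id+\varepsilon\begin{pmatrix}0&\frac32\\-\frac12&g(\theta)\end{pmatrix}+O(\varepsilon^2)\,,
\end{equation}
and the transfer matrix of a notch is
\begin{equation}\label{E:notch}
 T_J=\Id-\varepsilon\,\frac{b(\theta)}{4\pi}\int_1^2h\,\frac{dr}r\ \begin{pmatrix}0&0\\0&1\end{pmatrix}+O(\varepsilon^2)\,.
\end{equation}
\end{proposition}

\begin{proof}
Map $\{r>0,\ 0<\varphi<2\pi\}$ onto $\Omega_\varepsilon$ by keeping $r$ and changing $\varphi$ affinely. This map is a rotation for $r\le1$ and for $r\ge2$. After the pull-back, the variational problem of Lemma~\ref{L:junction} is posed in a fixed space and depends smoothly on $(\theta,\varepsilon)$. So do its solution and $T_J$. Let $w_\varepsilon$ be the solution with outer intensity $a$, so that $w_0=W=W_{\theta,a}$.

Fix $\alpha$ and write $\Psi=\Psi_{\theta,\alpha}$. By interpolating with $\chi_0$ in the fixed domain we obtain functions $\psi_\varepsilon$ on $\Omega_\varepsilon$, smooth in $\varepsilon$, with the following properties. They vanish with their gradient on both faces, they equal $\Psi$ for $r\ge2$ and $\Psi_{\theta',\alpha}$ for $r\le1$, and $\psi_0=\Psi$. Let $\eta\in C^\infty_0(\R^2\setminus\{0\})$ be radial and equal to $1$ near $1\le r\le2$. Then
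\begin{equation}\label{E:flux}
 [W,\Psi]-[W_{\theta',T_Ja},\Psi_{\theta',\alpha}]
 =\int_{\Omega_\varepsilon}\psi_\varepsilon P(\eta w_\varepsilon)
 =\int_{\Omega_\varepsilon}\eta w_\varepsilon P\psi_\varepsilon\,.
\end{equation}
Let $\dot W$, $\dot\Psi$ and $\dot\psi$ be the derivatives at $\varepsilon=0$, at fixed $(r,\varphi)$, of $W_{\theta',T_Ja}$, $\Psi_{\theta',\alpha}$ and $\psi_\varepsilon$. Since $P\psi_0=0$, the derivative of the right hand side of \eqref{E:flux} is $\int\eta WP\dot\psi$.

Let $n$ be the inner normal. The two faces move in the direction $n$ with the velocities $V=rh_0$ and $V=-rh_1$, and on them $\dot\psi=0$ and $\partial_n\dot\psi=-V\partial_n^2\Psi$. Green's formula and \eqref{E:nn} give
\begin{align*}
 \int\eta WP\dot\psi&=\int\dot\psi P(\eta W)-Q\int_{\rm faces}\eta\,\partial_n^2W\,\partial_n\dot\psi\\
 &=-[W,\dot\Psi]+\tfrac38\,Q\,b\,a_2\alpha_2\int_0^\infty(h_0-h_1)\frac{dr}r\,.
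\end{align*}
The derivative of the left hand side of \eqref{E:flux} is $-[\dot W,\Psi]-[W,\dot\Psi]$. By \eqref{E:pair}, the numbers \eqref{E:a} associated with $\dot W$ are therefore
$$
 0\qquad\text{and}\qquad-\frac{b\,a_2}{4\pi}\int_0^\infty(h_0-h_1)\frac{dr}r\,.
$$
For a notch $\theta'=\theta$, and this is \eqref{E:notch}.

For a bend both numbers vanish, and it remains to differentiate \eqref{E:a} with respect to $\theta$ at fixed $c_j$. We get $a_1'=\frac32a_2$ and, by \eqref{E:p},
$$
 a_2'=\Im\sum_{j=1,2}\gamma_j\big(\tfrac12p_j^2-1\big)
 =\Im\big(\tfrac12(p_1+p_2)\,ia_2-\tfrac12\,ia_1\big)=ga_2-\tfrac12a_1\,.
$$
This is \eqref{E:bend}.
\end{proof}

\subsection{An amplifying cycle}

A long sequence of small bends acts like the flow of the matrix in \eqref{E:bend}. With $q=Q^{1/4}$, $y=a_1$ and $z=\frac32a_2/q$, this flow becomes
\begin{equation}\label{E:ODE}
 y'=q\,z,\qquad z'=-\tfrac34\,q^{-1}y\,.
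\end{equation}
Let $F(\theta_2,\theta_1)$ be its propagator from $\theta_1$ to $\theta_2$. It has determinant $1$. The function $q$ is symmetric about $\frac\pi4$, and because $k>0$ its minimal period is $\frac\pi2$.

\begin{lemma}\label{L:trace}
The matrix $F(\frac\pi2,0)$ has trace $2\cos\beta$ with $\frac\pi3<\beta<\frac\pi2$.
\end{lemma}

\begin{proof}
Let $y_1(\theta)$ and $z_2(\theta)$ be the diagonal entries of $F(\theta,0)$. With $H=F(\frac\pi4,0)$ and $S=\diag(1,-1)$, the symmetry of $q$ gives $F(\frac\pi2,0)=SH^{-1}SH$. Half the trace of this matrix is $2y_1(\frac\pi4)z_2(\frac\pi4)-1$.

We have $y_1''=gy_1'-\frac34y_1$ and $z_2''=-gz_2'-\frac34z_2$, and both functions have value $1$ and derivative $0$ at $\theta=0$. As long as they are positive, the functions $s=-y_1'/y_1-z_2'/z_2$ and $d=-y_1'/y_1+z_2'/z_2$ satisfy
\begin{equation}\label{E:coop}
 s'=\tfrac32+\tfrac12(s^2+d^2)+gd,\qquad d'=(d+g)s,\qquad s(0)=d(0)=0\,.
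\end{equation}
On $(0,\frac\pi4)$ we have
$$
 0<g=\frac{k\sin2\theta\cos2\theta}{1+k\sin^22\theta}<\cot2\theta\,.
$$
In particular $s,d\ge0$. If $g$ is replaced by $\cot2\theta$, then \eqref{E:coop} has the solution $(2\tan\theta,\tan\theta)$. For small $\theta>0$ we have $s<2\tan\theta$ and $d<\tan\theta$, because $s'(0)=\frac32$ and $d'(0)=0$. The right hand sides of \eqref{E:coop} increase with $s$, $d$ and $g$, so there is no first point of $(0,\frac\pi4)$ where one of these inequalities becomes an equality. Thus $y_1$ and $z_2$ stay positive on $[0,\frac\pi4]$.

From below, $s'\ge\frac32+\frac12s^2$ gives $s\ge\sqrt3\tan(\sqrt3\,\theta/2)$. Since $y_1z_2=\exp(-\int_0^\theta s)$, we obtain
$$
 \tfrac12<y_1(\tfrac\pi4)z_2(\tfrac\pi4)\le\cos^2\tfrac{\sqrt3\pi}8\,.
$$
So half the trace is positive and at most $\cos\frac{\sqrt3\pi}4<\frac12$.
\end{proof}

\begin{lemma}\label{L:sign}
There are $\theta_1,\theta_2$ such that $F=F(\theta_2,\theta_1)$ satisfies $F_{12}F_{21}>0$.
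\end{lemma}

\begin{proof}
Let $M=F(\frac\pi2,0)$. By Lemma~\ref{L:trace} it has non-real eigenvalues, so $M_{12}\ne0$, and
\begin{equation}\label{E:Cheb}
 F_{12}(l\tfrac\pi2,0)=M_{12}\,\frac{\sin l\beta}{\sin\beta}\qquad(l\in\Z)\,.
\end{equation}
Thus \eqref{E:ODE} is oscillatory. The zeros of each component of a non-trivial solution are simple. Hence $F_{12}(\cdot,\theta)$ has a first zero $\tau(\theta)>\theta$, and $\tau$ is smooth. From \eqref{E:Cheb} and $\frac\pi3<\beta<\frac\pi2$ we see that $\tau(0)<\frac{3\pi}2$ and that $\tau(0)$ is neither $\frac\pi2$ nor $\pi$.

Suppose that $F_{12}F_{21}\le0$ for all pairs of angles. Then $F_{21}$ vanishes where $F_{12}$ changes sign, so $F(\tau(\theta),\theta)=\diag(m,1/m)$ with a smooth function $m\ne0$. We differentiate this identity using \eqref{E:ODE}. The diagonal entries give $m'=0$, and the two other entries give
$$
 \tau'=\frac{m^2q(\theta)}{q(\tau)}\qquad\text{and}\qquad\tau'=\frac{q(\tau)}{m^2q(\theta)}\,.
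$$
Hence $\tau'=1$ and $q(\theta+\tau(0))=m^2q(\theta)$. Comparing maxima, we find $m^2=1$. So $\tau(0)$ is a period of $q$, that is, a multiple of $\frac\pi2$. This is a contradiction.
\end{proof}

Take $\theta_1,\theta_2$ from Lemma~\ref{L:sign}, and let $D=\diag(1,\delta)$ with $0<\delta<1$. For a large integer $m$ we form the following sequence of junctions:
\begin{itemize}
\item $m$ equal bends leading from $\theta_1$ to $\theta_2$;
\item $m$ equal notches at $\theta_2$;
\item $m$ equal bends leading back to $\theta_1$;
\item $m$ equal notches at $\theta_1$.
\end{itemize}
The notches have $\varepsilon=c/m$, with $c>0$ chosen for each group so that the product of its transfer matrices tends to $D$ as $m\to\infty$. This is possible by \eqref{E:notch}. The change from $a$ to $(y,z)$ is diagonal and commutes with $D$. By Proposition~\ref{P:first}, the product of all $4m$ transfer matrices therefore tends to a matrix similar to $DF^{-1}DF$. As $\delta\to0$, the eigenvalues of the latter tend to $0$ and to
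$$
 F_{11}(F^{-1})_{11}=F_{11}F_{22}=1+F_{12}F_{21}>1\,.
$$
Fixing first $\delta$ and then $m$, we arrive at the result of this section.

\begin{proposition}\label{P:cycle}
There are junctions $J_1,\dots,J_N$ with invertible transfer matrices $T_1,\dots,T_N$ such that the inner angle of each is the outer angle of the next, cyclically, and such that $T=T_N\cdots T_1$ has real eigenvalues $\nu$ and $\nu'$ with $\nu>1>|\nu'|$.
\end{proposition}

\section{A crack with a stronger singularity}\label{S:main}

\begin{theorem}\label{T:main}
Let $\Hk$ be any elasticity tensor with $\mu_1\ne\mu_2$. There are a crack $K$, a load $f$ vanishing on $B_{1/2}$, and constants $c,\gamma>0$ such that
\begin{equation}\label{E:main}
 \int_{B_r}|\sigma|^2dx\ge c\,r^{1-\gamma}\qquad(0<r\le\tfrac12)\,.
\end{equation}
The crack is a simple arc of finite length from $\partial B_1$ to $0$. It is of class $C^\infty$ away from $0$, and near $0$ it is invariant under a dilation.
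\end{theorem}

For the proof we place the junctions of Proposition~\ref{P:cycle} at the scales $\Lambda^{-j}$, where $\Lambda$ is large. We first replace each junction $J$ by a smooth simple curve $J^\Lambda\subset J$. For a bend, $J^\Lambda=J$. For a notch, $J^\Lambda$ comes from infinity and follows the straight side of the lens almost to its inner end. It then returns inside the lens almost to the outer end, turns onto the curved side, and follows this side and the ray to $0$. We arrange that $J^\Lambda$ contains all points of $\partial J$ at distance more than $1/\Lambda$ from the two ends of the lens.

The next lemma says that the transfer matrix describes the effect of a junction, whatever the crack looks like at much smaller scales.

\begin{lemma}\label{L:match}
Fix a junction $J$. Let $K$ be a closed set that meets all circles $\partial B_r$, $0<r<\Lambda$, and coincides with $J^\Lambda$ in $2/\Lambda<|x|<\Lambda$. Let $w$ be a solution for $K$ in $B_\Lambda$ with $e^2=E(w,\Lambda)/\Lambda<\infty$. Denote by $a$ its intensity in $2<|x|<\Lambda$ and by $a'$ its intensity in $2/\Lambda<|x|<1$.\\
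\emph{(i)} There are $C_*$ and $\Lambda_0$, depending only on $J$ and $P$, such that for $\Lambda\ge\Lambda_0$
$$
 E(w,R)\le C_*^2\big(|a|^2R+\Lambda^{-1/2}e^2R^{3/2}\big)\qquad(1\le R\le\Lambda)\,.
$$
\emph{(ii)} For each $M>0$, the condition $e\le M|a|$ implies $|a'-T_Ja|\le o(1)|a|$ as $\Lambda\to\infty$, uniformly in $K$ and $w$.
\end{lemma}

\begin{proof}
We begin with a remark on limits. Consider a sequence of such functions with $\Lambda\to\infty$ whose energies are bounded on each disc. By \eqref{E:Poincare}, a subsequence converges weakly in $H^2_{\rm loc}$ and strongly in $H^1_{\rm loc}$. The limit satisfies the equation outside $J$. Its trace and that of its gradient vanish almost everywhere on both faces of $J$. We set it equal to zero on $J$. It is then clamped away from $0$, and it has finite energy near $0$, so by \eqref{E:Poincare} we can cut it off at $0$ with an arbitrarily small error. Thus it is a solution for $J$ in $\R^2$, and the intensities converge. If the sequence is first rescaled by $x\mapsto Rx$ with $R\to\infty$ and $\Lambda/R\to\infty$, the same holds with the outer ray in place of $J$.

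(i) We may assume $e>0$. If the claim is false, there is a sequence with $\Lambda_n\to\infty$ for which the maximum $M_n$ over $1\le R\le\Lambda_n$ of
$$
 E(w_n,R)\big/\big(|a_n|^2R+\Lambda_n^{-1/2}e_n^2R^{3/2}\big)
$$
tends to infinity. Let it be attained at $R_n$. From $E(w_n,R_n)\le e_n^2\Lambda_n$ we get $M_n\le(\Lambda_n/R_n)^{3/2}$, so $\Lambda_n/R_n\to\infty$. Normalize $w_n$ by $E(w_n,R_n)=R_n$. Then
$$
 |a_n|^2\le1/M_n,\qquad E(w_n,RR_n)\le R_nR^{3/2}\quad(1\le R\le\Lambda_n/R_n)\,.
$$
Passing to a subsequence, we may assume that $R_n$ is bounded or tends to infinity. Put $v_n=w_n$ in the first case and $v_n=R_n^{-3/2}w_n(R_n\,\cdot)$ in the second. In both cases $E(v_n,r_0)\ge1$ for some fixed $r_0\ge2$. A limit of $v_n$ is a solution in $\R^2$, for $J$ or for a ray, with energy $O(r^{3/2})$ and outer intensity $0$. It vanishes by Lemma~\ref{L:junction}, since a ray is a bend with $\varepsilon=0$. Hence $\nabla v_n\to0$ in $L^2(B_{2r_0}\setminus B_{r_0})$, which contradicts \eqref{E:Cacc}.

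(ii) If $a=0$, then $w=0$. Otherwise normalize $|a|=1$. By (i), every sequence with $\Lambda\to\infty$ has a subsequence whose limit is a solution for $J$ with energy $O(r)$ as $r\to\infty$. By Lemma~\ref{L:junction}, the two intensities of this limit are related by $T_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We first work in the variables of \eqref{E:normal}. Continue the sequence $J_1,\dots,J_N$ periodically. Let $K\subset\overline{B_1}$ consist of $0$ and, for each $j\ge1$, the part of $\Lambda^{-j}J_j^\Lambda$ in $\Lambda^{-j}\le|x|\le\Lambda^{1-j}$. Consecutive pieces join along a ray. So $K$ is a simple arc, smooth away from $0$, and $\Lambda^{-N}K=K\cap\overline{B_{\Lambda^{-N}}}$. In particular it has finite length.

Let $\theta_1$ be the outer angle of $J_1$, let $a_*$ be a unit eigenvector of $T$ for $\nu$, and let $\omega$ be the cut-off function from the proof of Lemma~\ref{L:junction}. Define
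$$
 w=\omega(\Lambda x)\,W_{\theta_1,a_*}+v\,,
$$
where $v\in H^2_0(B_1\setminus K)$ is chosen so that $Pw=0$ in $B_1\setminus K$. The right hand side of the equation for $v$ is supported in $2/\Lambda\le|x|\le3/\Lambda$ and is $O(\Lambda^{5/2})$. With \eqref{E:Poincare} this gives $E(v,1)\le C/\Lambda$.

For $j\ge1$ let $a^{(j)}$ be the intensity of $w$ in $2\Lambda^{-j}<|x|<\Lambda^{1-j}$, and put $e_j^2=\Lambda^{j-1}E(w,\Lambda^{1-j})$. As $\Lambda\to\infty$, we have $a^{(1)}\to a_*$, and $e_1$ stays bounded. Lemma~\ref{L:match} applies to $\Lambda^{3j/2}w(\Lambda^{-j}x)$ with $J=J_j$, $a=a^{(j)}$, $a'=a^{(j+1)}$ and $e=e_j$.

Let $C_*$ be the largest of the constants for $J_1,\dots,J_N$, and let $m_0=\min_j\|T_j^{-1}\|^{-1}$. Fix $M\ge4C_*/m_0$ such that $e_1\le M|a^{(1)}|$ for all large $\Lambda$. Assume that $e_j\le M|a^{(j)}|$. For $\Lambda$ large, independently of $j$, part (ii) of the lemma gives $|a^{(j+1)}|\ge\frac12m_0|a^{(j)}|$, and part (i) with $R=1$ gives
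$$
 e_{j+1}\le C_*\big(1+\Lambda^{-1/2}M^2\big)^{1/2}|a^{(j)}|\le2C_*|a^{(j)}|\le M|a^{(j+1)}|\,.
$$
By induction the condition holds for all $j$. Applying (ii) $N$ times, we see that the vectors $A_l=a^{(1+lN)}$ satisfy
$$
 |A_{l+1}-TA_l|\le o(1)|A_l|\qquad(\Lambda\to\infty)
$$
uniformly in $l\ge0$.

Let $\xi_l$ and $\xi_l'$ be the coordinates of $A_l$ along $a_*$ and along an eigenvector for $\nu'$, and choose $1<\nu_0<\nu$. For large $\Lambda$ we have $|\xi_0'|\le\frac12\le\xi_0$, and $|\xi_l'|\le\xi_l$ implies
$$
 \xi_{l+1}\ge\nu_0\xi_l,\qquad|\xi_{l+1}'|\le\xi_l\le\xi_{l+1}\,.
$$
We fix such a $\Lambda$. Then $|A_l|\ge c\nu_0^l$. The intensity is bounded by the scaled energy, so
$$
 E(w,\Lambda^{-lN})\ge c\,|A_l|^2\Lambda^{-lN}\ge c'\,\nu_0^{2l}\Lambda^{-lN}\,.
$$
Define $\gamma>0$ by $\Lambda^{N\gamma}=\nu_0^2$. Since $E(w,r)$ increases with $r$, we obtain $E(w,r)\ge cr^{1-\gamma}$ for $0<r\le1$.

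It remains to return to elasticity. We undo the linear change of variables, which turns discs into ellipses of fixed shape. Then we dilate so that $\partial B_1$ lies in the image of the annulus $2/\Lambda<|x|<1$, where the arc is straight. This is possible if $\Lambda$ was chosen large enough. We keep the names $K$ and $w$ for the restrictions to the unit disc. The lower bound for $E(w,r)$ persists with another constant.

Since $Pw=0$ in the simply connected domain $\Omega=B_1\setminus K$, there is a displacement with $e(u)=\Hk^{-1}\Ai w$. Take $\eta\in C^\infty_0(B_1)$ equal to $1$ on $B_{1/2}$, and set $f=\Hk^{-1}\Ai\big((1-\eta)w\big)$. Then $f$ vanishes on $B_{1/2}$, and $\sigma=\Hk(e(u)-f)=\Ai(\eta w)$ with $\eta w\in H^2_0(\Omega)$. By Lemma~\ref{L:Airy}, $u$ is a minimizer of \eqref{E:min}. On $B_{1/2}$ we have $|\sigma|=|\nabla^2w|$, which proves \eqref{E:main}.
\end{proof}

Theorems \ref{T:double} and \ref{T:main} also decide whether the energy released by a small extension of the crack is controlled by the size of the extension.

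\begin{corollary}\label{C:release}
If $\mu_1=\mu_2$, then for all cracks $K\subset K'$ with $K'\setminus K\subset\overline{B_r}$, $r\le\frac18$, and all loads
$$
 0\le\En(K)-\En(K')\le C\,r\,\|f\|^2_{L^2}\,.
$$
If $\mu_1\ne\mu_2$, then for the crack and the load of Theorem~\ref{T:main}
$$
 \lim_{r\to0}\frac{\En(K)-\En(K\cup\partial B_r)}{2\pi r}=\infty\,.
$$
\end{corollary}

\begin{proof}
By the orthogonal decomposition in the proof of Lemma~\ref{L:Airy}, $\En(K)$ is the maximum of $-\int\tau:f-\frac12\int\Hk^{-1}\tau:\tau$ over $\tau\in\Ai H^2_0(B_1\setminus K)$, and it is attained at $\sigma=\Ai w$. In particular $\En(K')\le\En(K)$. Let $\eta$ be a cut-off function equal to $1$ on $B_{2r}$ and supported in $B_{4r}$. Then $\tau=\Ai((1-\eta)w)$ is admissible for $K'$. By \eqref{E:Poincare}
$$
 \En(K)-\En(K')\le C\|\Ai(\eta w)\|^2_{L^2}\le CE(w,4r)\,,
$$
and Theorem~\ref{T:double} gives the first statement.

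For the second, replace the displacement by $0$ in $B_r$. This is admissible for $K\cup\partial B_r$ and lowers the energy by $\frac12\int_{B_r}\Hk^{-1}\sigma:\sigma\ge cr^{1-\gamma}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} {\sc J.-F. Babadjian, A. Chambolle, and A. Lemenant}, {\em Energy release rate for non-smooth cracks in planar elasticity}, J. \'Ec. polytech. Math., 2 (2015), pp.~117--152.

\bibitem{BIL} {\sc J.-F. Babadjian, F. Iurlano, and A. Lemenant}, {\em Partial regularity for the crack set minimizing the two-dimensional Griffith energy}, J. Eur. Math. Soc., 24 (2022), pp.~2443--2492.

\bibitem{Beu} {\sc A. Beurling}, {\em \'Etudes sur un probl\`eme de majoration}, thesis, Uppsala, 1933.

\bibitem{Bon} {\sc A. Bonnet}, {\em On the regularity of edges in image segmentation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 13 (1996), pp.~485--528.

\bibitem{Bue} {\sc H. F. Bueckner}, {\em A novel principle for the computation of stress intensity factors}, Z. Angew. Math. Mech., 50 (1970), pp.~529--546.

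\bibitem{CL} {\sc A. Chambolle and A. Lemenant}, {\em The stress intensity factor for non-smooth fractures in antiplane elasticity}, Calc. Var. Partial Differential Equations, 47 (2013), pp.~589--610.

\bibitem{CD} {\sc M. Costabel and M. Dauge}, {\em Crack singularities for general elliptic systems}, Math. Nachr., 235 (2002), pp.~29--49.

\bibitem{CR} {\sc B. Cotterell and J. R. Rice}, {\em Slightly curved or kinked cracks}, Int. J. Fracture, 16 (1980), pp.~155--169.

\bibitem{GC} {\sc H. Gao and C.-H. Chiu}, {\em Slightly curved or kinked cracks in anisotropic elastic solids}, Int. J. Solids Structures, 29 (1992), pp.~947--972.

\bibitem{Kon} {\sc V. A. Kondrat'ev}, {\em Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch., 16 (1967), pp.~209--292.

\bibitem{KKLO} {\sc V. A. Kondrat'ev, J. Kop\'a\v cek, D. M. Lekveishvili, and O. A. Oleinik}, {\em Sharp estimates in H\"older spaces and the exact Saint-Venant principle for solutions of the biharmonic equation}, Trudy Mat. Inst. Steklov., 166 (1984), pp.~91--106.

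\bibitem{KMR} {\sc V. A. Kozlov, V. G. Maz'ya, and J. Rossmann}, {\em Elliptic Boundary Value Problems in Domains with Point Singularities}, Amer. Math. Soc., Providence, 1997.

\bibitem{Leb} {\sc J.-B. Leblond}, {\em Crack paths in plane situations I. General form of the expansion of the stress intensity factors}, Int. J. Solids Structures, 25 (1989), pp.~1311--1325.

\bibitem{Lek} {\sc S. G. Lekhnitskii}, {\em Theory of Elasticity of an Anisotropic Elastic Body}, Holden-Day, San Francisco, 1963.

\bibitem{MP} {\sc V. G. Maz'ya and B. A. Plamenevskii}, {\em On the coefficients in the asymptotics of solutions of elliptic boundary value problems in domains with conical points}, Math. Nachr., 76 (1977), pp.~29--60.

\end{thebibliography}

\end{document}
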